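\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}[1]{\mathfrak{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Dix}{\mathfrak{S}^{1^+}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dixmier trace and the full domain of the trace per unit volume]{Dixmier trace and the full domain of the trace per unit volume of magnetic operators}
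\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmonte and De Nittis expressed the trace per unit volume of two-dimensional magnetic operators perturbed by homogeneous potentials as a Dixmier trace weighted by the resolvent of the harmonic oscillator. Their formula covers a dense subspace of the domain of the trace, and they asked whether it holds on the entire domain. We show that it does in the unperturbed case, and that it fails for every non-trivial hull of potentials. When the weight is split symmetrically, the formula holds almost surely on the entire domain, for every hull. For the one-sided weight we find the optimal summability condition over the Landau levels, and under it we prove a Weyl law for the singular values. This applies to all Fermi projections of a Landau Hamiltonian with a bounded ergodic potential.
\end{abstract}

\maketitle
\tableofcontents

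\section{Introduction}\label{sec:intro}

The purpose of this paper is to decide for which perturbed magnetic operators the \emph{trace per unit volume} is a \emph{Dixmier trace} weighted by the resolvent of the harmonic oscillator. Such an identity was proved on a dense subspace by De Nittis and Sandoval \cite{DS} in the absence of potentials, and by Belmonte and De Nittis \cite{BD2} in their presence. Related formulas are known for discrete operators \cite{BES}, for Schr\"odinger operators without magnetic field \cite{AMSZ}, and on open manifolds \cite{HM}.

\medskip

We begin with the operators, for which we adopt the setting of \cite{BD2}. The \emph{hull} $\Omega$ is a compact metrizable space with a jointly continuous action $\rr{t}$ of $\R^2$ and an invariant ergodic probability measure $\PP$ of full support. We write $\E$ for the expectation. Given the magnetic length $\ell>0$, the magnetic translations on $L^2(\R^2)$ are
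\[
(V(a)\psi)(x)\;:=\;\ee^{\ii\frac{x\wedge a}{2\ell^2}}\,\psi(x-a)\;,\qquad x\wedge a:=x_1a_2-x_2a_1\;.
\]
The von Neumann algebra $\rr{M}$ of perturbed magnetic operators consists of the essentially bounded measurable families $S=\{S_\omega\}_{\omega\in\Omega}$ of operators on $L^2(\R^2)$ such that, for every $a\in\R^2$,
\begin{equation}\label{eq:cov}
V(a)^*S_\omega V(a)\;=\;S_{\rr{t}_a(\omega)}\qquad\text{for almost every }\omega\;.
\end{equation}
It carries a faithful, normal, semi-finite trace $\tau$, equal to $2\pi\ell^2$ times the trace per unit volume. The domain of $\tau$ is the ideal
\[
\rr{I}\;:=\;\{S\in\rr{M}\;|\;\tau(|S|)<\infty\}\;,
\]
and we set $\|S\|_2:=\tau(S^*S)^{1/2}$. The unperturbed case is the one in which $\Omega$ is a point.

Let $\{\psi_{n,m}\}_{n,m\in\N_0}$ be the Laguerre basis \eqref{eq:lag}. The algebra $\rr{M}$ contains the transition operators $\Upsilon_{j\mapsto k}\psi_{n,m}:=\delta_{j,n}\psi_{k,m}$, and in particular the Landau projections $\Pi_n:=\Upsilon_{n\mapsto n}$, for which $\tau(\Pi_n)=1$. It also contains the potentials $M_g$ with $g\in L^\infty(\Omega)$, where $M_{g,\omega}$ is the multiplication by $x\mapsto g(\rr{t}_x(\omega))$. The products $\Upsilon_{j\mapsto k}M_g$ with $g\in C(\Omega)$ generate the $C^*$-algebra $\rr{A}\subset\rr{M}$ of perturbed magnetic operators.

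\medskip

Next we fix the notation for the Dixmier trace. For a compact operator $T$ with singular values $\mu_0(T)\geqslant\mu_1(T)\geqslant\dots$ put
\[
\gamma_N(T)\;:=\;\frac{1}{\log N}\sum_{k=0}^{N-1}\mu_k(T)\;,\qquad \|T\|_{1,\infty}\;:=\;\sup_{k\geqslant0}\,(k+1)\mu_k(T)\;.
\]
The \emph{Dixmier ideal} $\Dix$ is defined by $\sup_{N>1}\gamma_N(T)<\infty$. It strictly contains the \emph{weak trace class} $\rr{S}^{1,\infty}$, defined by $\|T\|_{1,\infty}<\infty$. An element of $\Dix$ is \emph{measurable} if all Dixmier traces agree on it, and their common value is denoted by $\Tr_{\rm Dix}(T)$. If $T\geqslant0$ and $\gamma_N(T)$ has a finite limit, then $T$ is measurable and $\Tr_{\rm Dix}(T)$ is this limit. Finally, the harmonic oscillator is given by $Q\psi_{n,m}:=(n+m+1)\psi_{n,m}$, and $Q_\lambda:=Q+\lambda$ for $\lambda>-1$.

\medskip

Theorem 1.2 of \cite{BD2} gives the identity
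\begin{equation}\label{eq:BD}
\tau(S)\;=\;\E\big[\Tr_{\rm Dix}(Q_\lambda^{-1}S_\omega)\big]\;,
\end{equation}
and its analogue for $S_\omega Q_\lambda^{-1}$, on the space $\rr{L}^1\subset\rr{A}\cap\rr{I}$ of the sums $S=\sum_{n,m}\Upsilon_{n\mapsto m}M_{g_{n,m}}$ with $g_{n,m}\in C(\Omega)$ and $\sum_{n,m}\|g_{n,m}\|_\infty<\infty$. The authors suggest that \eqref{eq:BD} should hold on all of $\rr{I}$, and note that this is open even when $\Omega$ is a point (see also \cite[Remark 2.29]{DS} and \cite{BD1}). Our first result shows that the extension always holds once the weight is split symmetrically.

\begin{theorem}\label{thm:sym}
Let $S\in\rr{M}$. For almost every $\omega$ and every $\lambda>-1$,
\begin{equation}\label{eq:sym}
\lim_{N\to\infty}\gamma_N\big(Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}\big)\;=\;\tau(|S|)\;\in\;[0,+\infty]\;.
\end{equation}
Hence $Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}\in\Dix$ almost surely if and only if $S\in\rr{I}$. In that case this operator is almost surely measurable, and
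\[
\Tr_{\rm Dix}\big(Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}\big)\;=\;\tau(S)\;.
\]
\end{theorem}

The second result answers the question in its original one-sided form. Here and below, the statements for $S_\omega Q_\lambda^{-1}$ follow on replacing $S$ by $S^*$.

\begin{theorem}\label{thm:one}
The following statements hold for every $\lambda>-1$.
\begin{itemize}
\item[(i)] Let $S\in\rr{M}$. For almost every $\omega$, if $Q_\lambda^{-1}S_\omega\in\Dix$, then $S\in\rr{I}$, the operator $Q_\lambda^{-1}S_\omega$ is measurable, and $\Tr_{\rm Dix}(Q_\lambda^{-1}S_\omega)=\tau(S)$.
\item[(ii)] If $\Omega$ is a point, then $k\mu_k(Q_\lambda^{-1}S)\to\tau(|S|)$ for every $S\in\rr{I}$.
\item[(iii)] If $\Omega$ is not a point, there is a positive $S\in\rr{A}\cap\rr{I}$ such that $Q_\lambda^{-1}S_\omega\notin\Dix$ for almost every $\omega$.
\end{itemize}
Consequently \eqref{eq:BD} holds on the whole of $\rr{I}$ if and only if $\Omega$ is a point.
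\end{theorem}

By (i), the only possible obstruction to \eqref{eq:BD} is that $Q_\lambda^{-1}S_\omega$ may lie outside the Dixmier ideal. The third result determines exactly how much decay along the Landau levels rules this out. Consider the subspace
\[
\rr{B}\;:=\;\Big\{S\in\rr{M}\;\Big|\;\|S\|_{\rr{B}}:=\sum_{n\in\N_0}\|\Pi_nS\|_2<\infty\Big\}\;.
\]

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] If $S\in\rr{B}$, then $S\in\rr{I}$ and, for almost every $\omega$ and every $\lambda>-1$, the operator $Q_\lambda^{-1}S_\omega$ is measurable, with
\[
\lim_{k\to\infty}k\mu_k(Q_\lambda^{-1}S_\omega)\;=\;\tau(|S|)\;,\qquad \Tr_{\rm Dix}(Q_\lambda^{-1}S_\omega)\;=\;\tau(S)\;.
\]
\item[(ii)] Assume that $\Omega$ is not a point, and let $r_n\geqslant0$ be any sequence with $\sum_nr_n=\infty$. There is a positive $S\in\rr{A}\cap\rr{I}$, commuting with all $\Pi_n$, such that $\|\Pi_nS\|_2\leqslant r_n$ for all $n$ and $Q_\lambda^{-1}S_\omega\notin\Dix$ for almost every $\omega$.
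\end{itemize}
\end{theorem}

For $S\in\rr{L}^1$ one has $\|\Pi_mS\|_2\leqslant\sum_n\|g_{n,m}\|_\infty$. Thus $\rr{L}^1\subset\rr{B}$, and part (i) contains the identity \eqref{eq:BD} of \cite{BD2}. The condition $\sum_n(n+1)^s\|\Pi_nS\|_2^2<\infty$ implies $S\in\rr{B}$ when $s>1$. For $s=1$ it no longer implies \eqref{eq:BD}, as one sees from (ii) with $r_n^{-1}=(n+2)\log(n+2)$.

\medskip

The space $\rr{B}$ is large enough for the study of the density of states. Let $H_{\rm L}=\sum_n(n+\frac12)\Pi_n$ be the Landau Hamiltonian, and let $H:=H_{\rm L}+M_v$ with $v\in L^\infty(\Omega)$ real. The integrated density of states is $N_H(\epsilon):=(2\pi\ell^2)^{-1}\tau(\chi_{(-\infty,\epsilon]}(H))$. The next result needs neither a spectral gap nor localization.

\begin{corollary}\label{cor:dos}
Let $f$ be a bounded Borel function with $\sum_{j\geqslant0}\sup_{[j,j+1)}|f|<\infty$. Then $f(H)\in\rr{B}$, and almost surely
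\[
\Tr_{\rm Dix}\big(Q_\lambda^{-1}f(H_\omega)\big)\;=\;\Tr_{\rm Dix}\big(f(H_\omega)Q_\lambda^{-1}\big)\;=\;2\pi\ell^2\int_\R f\dd N_H\;.
\]
Moreover, for almost every $\omega$ and all $\epsilon\in\R$ simultaneously,
\begin{equation}\label{eq:idos}
N_H(\epsilon)\;=\;\frac{1}{2\pi\ell^2}\lim_{k\to\infty}k\mu_k\big(Q_\lambda^{-1}\chi_{(-\infty,\epsilon]}(H_\omega)\big)\;.
\end{equation}
\end{corollary}

Along the way we extend the energy shell formula of \cite{BD1}, and the symmetric form of its residue formula, to all of $\rr{I}$ (Corollary \ref{cor:shell}). An extension of this kind was anticipated in \cite{BD2}.

One may wonder whether the logarithmic mean in \eqref{eq:sym} can be replaced by a Weyl law on all of $\rr{I}$. Our last result says that in general it cannot.

\begin{theorem}\label{thm:weak}
Assume that some point of $\Omega$ has a discrete stabilizer. Then there is a positive $S\in\rr{A}\cap\rr{I}$ such that $Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}\notin\rr{S}^{1,\infty}$ for almost every $\omega$.
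\end{theorem}

This covers lattice-periodic potentials and every hull with a free orbit. We do not decide the same question for non-trivial hulls in which every stabilizer contains a line. Theorems \ref{thm:sym}--\ref{thm:sharp} do include these hulls.

\medskip

Let us comment on the proofs and on their sources. In \cite{BD2} the key tool is a scaling limit of Laguerre polynomials, used for one pair of Landau levels at a time. We use instead Glauber's representation of a thermal state as a Gaussian mixture of coherent states \cite{Gl}. It turns sums over the Laguerre basis into ergodic averages for all levels at once (Section \ref{sec:trace}). The Weyl law of Section \ref{sec:dix} combines the perturbation argument of Birman and Solomyak \cite{BS} with a counting argument for approximate projections in the manner of H.~J.~Landau \cite{La}. The space $\rr{B}$ is modelled on the Birman--Solomyak class $\ell^1(L^2)$ \cite[Chapter 4]{Si}, and the Hilbert--Schmidt tail bounds of Section \ref{sec:sub} are of the kind used for modulated operators in \cite{KLPS}.

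A difference between one-sided and symmetric weights is familiar from Connes' integration formula. On a torus, $M_f(1-\Delta)^{-d/2}\in\Dix$ only when $f\in L^2$, and symmetrization enlarges this class \cite{LPS}; see also \cite{CGRS}. In that case the obstruction comes from unbounded functions. The counterexamples of Section \ref{sec:counter} are bounded. They come from the fact that, on a non-trivial hull, elements of $\rr{A}$ can imitate arbitrarily long magnetic translations.

\section{The algebra of perturbed magnetic operators}\label{sec:alg}

This section collects the known facts that we need. With $\alpha(x):=(x_1+\ii x_2)/(\sqrt2\ell)$, the Laguerre functions are
\begin{equation}\label{eq:lag}
\psi_{n,m}(x)\;:=\;\frac{1}{\sqrt{2\pi}\ell}\sqrt{\frac{n!}{m!}}\;\overline{\alpha(x)}^{\,m-n}L_n^{(m-n)}\big(|\alpha(x)|^2\big)\,\ee^{-|\alpha(x)|^2/2}\;.
\end{equation}
We will use the operators
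\[
P_K:=\sum_{n<K}\Pi_n\;,\quad E_N\psi_{n,m}:=\chi_{\{m<N\}}\psi_{n,m}\;,\quad D\psi_{n,m}:=\frac{\psi_{n,m}}{m+1}\;,
\]
and the annihilation operator $b\psi_{n,m}:=\sqrt m\,\psi_{n,m-1}$. Note that $E_NP_K$ has rank $KN$ and that $\|DP_K\|_{1,\infty}\leqslant K$. Moreover $Q_\lambda^{-1}$ is the product of a bounded diagonal operator and $D$.

Up to the factor $(\sqrt{2\pi}\ell)^{-1}$, the functions \eqref{eq:lag} are the matrix elements of the displacement operators of one oscillator \cite{CG}. The unitarity and the composition law of the latter give $\sum_m|\psi_{n,m}(x)|^2=(2\pi\ell^2)^{-1}$ and
\[
V(a)\;=\;\ee^{\alpha b^*-\overline\alpha b}\;=\;\ee^{-|\alpha|^2/2}\,\ee^{\alpha b^*}\ee^{-\overline\alpha b}\;,\qquad\alpha=\alpha(a)\;,
\]
on finite combinations of Laguerre functions. Consequently
\begin{equation}\label{eq:coh}
V(a)\psi_{n,0}\;=\;\ee^{-|\alpha|^2/2}\sum_{m}\frac{\alpha^m}{\sqrt{m!}}\,\psi_{n,m}\;,\qquad bV(a)\;=\;V(a)(b+\alpha)\;.
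\end{equation}
Since $b$ preserves the range of $E_N$ and $\|bE_N\|\leqslant\sqrt N$, one also has
\begin{equation}\label{eq:far}
\|E_NV(a)E_N\|\;\leqslant\;\ee^{-|\alpha|^2/2+2|\alpha|\sqrt N}\;.
\end{equation}
Under the identification $\psi_{n,m}=e_n\otimes e_m$, the operators commuting with all $V(a)$ are exactly those of the form $s\otimes{\bf 1}$.

From \cite[Section 6]{BD2} we take the description \eqref{eq:cov} of $\rr{M}$ and the following property of $\tau$. If $\|X\|_2<\infty$, there is $F\in L^2(\Omega\times\R^2)$ such that $X_\omega$ has an integral kernel with
\begin{equation}\label{eq:ker}
|X_\omega(x,y)|\;=\;\frac{|F(\rr{t}_x(\omega),x-y)|}{2\pi\ell^2}\;,\qquad\|X\|_2^2\;=\;\frac{\|F\|_{L^2}^2}{2\pi\ell^2}\;.
\end{equation}
Applied to $X=Y^{1/2}$, with $Y\in\rr{I}$ positive, this shows that
\begin{equation}\label{eq:loc}
\tau(Y)\;=\;\E\big[\Tr(\chi_\Lambda Y_\omega\chi_\Lambda)\big]\qquad\text{for every }\Lambda\subset\R^2\text{ of area }2\pi\ell^2\;.
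\end{equation}

Finally we recall Wiener's ergodic theorem \cite{Wi}. Let $0\leqslant\phi\in L^1(\Omega)$, let $A_R\phi(\omega)$ be the mean of $\phi(\rr{t}_a(\omega))$ over the disc $|a|<R$, and put $\phi^*:=\sup_{R>0}A_R\phi$. Then $A_R\phi\to\E[\phi]$ almost surely as $R\to\infty$, and $\PP(\phi^*>s)\leqslant C\,\E[\phi]/s$ with an absolute constant $C$.

\section{The canonical trace in the Laguerre basis}\label{sec:trace}

In this section we show that the projections $E_N$ can play the role of a F{\o}lner sequence.

\begin{lemma}\label{lem:tau}
For every positive $X\in\rr{M}$ one has $\tau(X)=\sum_n\E\big[\langle\psi_{n,0},X_\omega\psi_{n,0}\rangle\big]$.
\end{lemma}
\begin{proof}
Let $Y:=\Pi_nX\Pi_n\in\rr{I}$. By \eqref{eq:cov} the weak integral $\E[Y_\omega]$ commutes with all $V(a)$. It therefore equals $c\,\Pi_n$, with $c=\E[\langle\psi_{n,0},X_\omega\psi_{n,0}\rangle]$, and \eqref{eq:loc} gives $\tau(Y)=c$. By normality, $\tau(X)=\sum_n\tau(X^{1/2}\Pi_nX^{1/2})=\sum_n\tau(\Pi_nX\Pi_n)$.
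\end{proof}

\begin{proposition}\label{prop:erg}
Let $X\in\rr{I}$ be positive. Almost surely,
\begin{equation}\label{eq:erg}
\lim_{N\to\infty}\frac1N\Tr(E_NX_\omega E_N)\;=\;\lim_{N\to\infty}\frac1N\Tr\big(\chi_{[1,N]}(Q)X_\omega\big)\;=\;\tau(X)\;.
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:max}
\E\Big[\sup_{N\geqslant1}\Big(\frac1N\Tr(E_NX_\omega E_N)\Big)^{1/2}\Big]\;\leqslant\;C\,\tau(X)^{1/2}\;.
\end{equation}
\end{proposition}
\begin{proof}
Put $x_m(\omega):=\sum_n\langle\psi_{n,m},X_\omega\psi_{n,m}\rangle$ and $\phi:=x_0$, so that $\E[\phi]=\tau(X)$. By \eqref{eq:cov} and Fubini's theorem, for almost every $\omega$ one has
\[
\phi(\rr{t}_a(\omega))\;=\;\sum_n\langle V(a)\psi_{n,0},X_\omega V(a)\psi_{n,0}\rangle\qquad\text{for almost every }a\;.
\]
Insert \eqref{eq:coh} and integrate against a Gaussian. For each $n$ the angular integration removes the off-diagonal terms. What remains is non-negative, so sums and integrals can be exchanged. For all $r>0$ we obtain
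\begin{equation}\label{eq:gauss}
\frac{1}{2\pi\ell^2r}\int_{\R^2}\dd a\;\ee^{-\frac{|a|^2}{2\ell^2r}}\,\phi(\rr{t}_a(\omega))\;=\;\frac1{r+1}\sum_{m}\Big(\frac r{r+1}\Big)^mx_m(\omega)\;.
\end{equation}
The left-hand side is the mean of $A_{\sqrt rR}\,\phi(\omega)$ with respect to a fixed probability distribution of $R>0$. It is thus bounded by $\phi^*(\omega)$, and it tends almost surely to $\tau(X)$ as $r\to\infty$.

By the Hardy--Littlewood theorem \cite[Theorem 96]{Ha}, a non-negative sequence whose Abel means converge has Ces\`aro means with the same limit. This gives the first limit in \eqref{eq:erg}. For the second, use $P_KE_{N-K}\leqslant\chi_{[1,N]}(Q)\leqslant E_N$, apply the first limit to $X$ and to $P_KXP_K$, and let $K\to\infty$.

Taking $r=N$ in \eqref{eq:gauss} yields $N^{-1}\sum_{m<N}x_m\leqslant2\ee\,\phi^*$. Then \eqref{eq:max} follows from
\[
\E\big[\sqrt{\phi^*}\big]\;\leqslant\;\int_0^\infty\dd s\;\min\{1,C\tau(X)s^{-2}\}\;=\;2\sqrt{C\tau(X)}\;.\qedhere
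\]
\end{proof}

\begin{corollary}[Energy shell and residue formulas]\label{cor:shell}
Let $S\in\rr{I}$. For almost every $\omega$ and every $\lambda>-1$,
\[
\tau(S)\;=\;\lim_{N\to\infty}\frac1{\log N}\sum_{n+m<N}\frac{\langle\psi_{n,m},S_\omega\psi_{n,m}\rangle}{n+m+1+\lambda}\;=\;\lim_{s\to1^+}(s-1)\Tr\big(Q_\lambda^{-s/2}S_\omega Q_\lambda^{-s/2}\big)\;.
\]
\end{corollary}
\begin{proof}
By linearity we may take $S\geqslant0$. By \eqref{eq:erg}, the non-negative numbers $d_j:=\Tr(\chi_{\{j\}}(Q)S_\omega)$ have Ces\`aro limit $\tau(S)$. Both formulas follow by summation by parts in $\sum_jd_j(j+\lambda)^{-s}$.
\end{proof}

\begin{lemma}\label{lem:folner}
If $X\in P_K\rr{M}P_K$, then $\|[E_N,X_\omega]\|_{\HS}^2=o(N)$ almost surely.
\end{lemma}
\begin{proof}
Let $\chi_N$ be the multiplication by the characteristic function of the disc $|x|<R:=\ell\sqrt{2N}$. Lemma \ref{lem:disc} gives $\|(E_N-\chi_N)P_K\|_{\HS}^2=o(N)$, so we may replace $E_N$ by $\chi_N$. With $F$ as in \eqref{eq:ker}, set $Z_r(\omega):=(2\pi\ell^2)^{-2}\int_{|y|\geqslant r}\dd y\,|F(\omega,y)|^2$. Then
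\[
\|\chi_NX_\omega({\bf 1}-\chi_N)\|_{\HS}^2\;\leqslant\;\int_{R-r\leqslant|x|<R}\dd x\;Z_0(\rr{t}_x(\omega))+\int_{|x|<R}\dd x\;Z_r(\rr{t}_x(\omega))\;.
\]
For fixed $r\in\N$, the ergodic theorem shows that the right-hand side is almost surely $\pi R^2\,\E[Z_r]+o(R^2)$. Since $\E[Z_r]\to0$ as $r\to\infty$, the left-hand side is $o(N)$. The same argument for $X^*$ controls the other half of the commutator.
\end{proof}

\section{Relation with the Dixmier trace}\label{sec:dix}

We first prove a Weyl law for operators living on finitely many Landau levels, and then deduce Theorem \ref{thm:sym} and Theorem \ref{thm:one} (i). We use the counting function $\cN(s;T)$ and the functionals $\Delta^\pm$ of Appendix \ref{app:sv}. We write $T\approx T'$ when $k\mu_k(T-T')\to0$. By \eqref{eq:stab}, this implies $\Delta^\pm(T)=\Delta^\pm(T')$.

\begin{lemma}\label{lem:comm}
Let $X\in P_K\rr{M}P_K$. For almost every $\omega$ and every $\lambda>-1$,
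\[
DX_\omega\;\approx\;X_\omega D\;\approx\;Q_\lambda^{-1}X_\omega\;\approx\;Q_\lambda^{-1/2}X_\omega Q_\lambda^{-1/2}\;.
\]
\end{lemma}
\begin{proof}
Put $E_M^\perp:={\bf 1}-E_M$. One has $D=\sum_{N\geqslant1}\frac{E_N}{N(N+1)}$, and $E_M^\perp[E_N,X_\omega]E_M^\perp=0$ for $N\leqslant M$. For $T:=[D,X_\omega]$, Lemma \ref{lem:folner} therefore gives
\[
\|E_M^\perp TE_M^\perp\|_{\HS}\;\leqslant\;\sum_{N>M}\frac{\|[E_N,X_\omega]\|_{\HS}}{N(N+1)}\;=\;o(M^{-1/2})\;.
\]
The operator $T-E_M^\perp TE_M^\perp$ has rank at most $2KM$. Hence $\mu_{(2K+1)M}(T)=o(1/M)$ by \eqref{eq:rank}, that is, $T\approx0$.

Since $|\sqrt{st}-s|\leqslant|s-t|$ for $s,t>0$, the matrix elements of $D^{1/2}X_\omega D^{1/2}-DX_\omega$ in the Laguerre basis are dominated in modulus by those of $T$. The same argument thus gives $D^{1/2}X_\omega D^{1/2}\approx DX_\omega\in\rr{S}^{1,\infty}$.

Finally, for $\theta\in\{\frac12,1\}$ one has $Q_\lambda^{-\theta}P_K=({\bf 1}+C_\theta)D^\theta P_K$ with $C_\theta$ compact and diagonal. The product of a compact operator and an element of $\rr{S}^{1,\infty}$ is $\approx0$, and this completes the proof.
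\end{proof}

\begin{lemma}\label{lem:proj}
If $p\in P_K\rr{M}P_K$ is a projection, then $\lim_{s\to0^+}s\,\cN(s;p_\omega Dp_\omega)=\tau(p)$ almost surely.
\end{lemma}
\begin{proof}
Let $B_N:=p_\omega E_Np_\omega$. Proposition \ref{prop:erg} and Lemma \ref{lem:folner} give
\[
\Tr B_N\;=\;N\tau(p)+o(N)\;,\qquad\Tr(B_N-B_N^2)\;=\;\|({\bf 1}-E_N)p_\omega E_N\|_{\HS}^2\;=\;o(N)\;.
\]
For each $t\in(0,1)$ one has $|\chi_{(t,1]}(x)-x|\leqslant C_t\,x(1-x)$ on $[0,1]$. Hence $\cN(t;B_N)=N\tau(p)+o(N)$. For $\delta\in(0,1)$,
\[
\frac1NE_N\;\leqslant\;D\;\leqslant\;E_{\lfloor\delta N\rfloor}+\frac1{\delta N}E_N+\frac1N\;.
\]
The min-max principle then yields
\[
\cN\big(\tfrac{1-\delta}N;p_\omega Dp_\omega\big)\geqslant\cN(1-\delta;B_N)\;,\qquad
\cN\big(\tfrac{1+\delta}N;p_\omega Dp_\omega\big)\leqslant K\delta N+\cN(\delta^2;B_N)\;.
\]
Divide by $N$, let $N\to\infty$, and then let $\delta\to0$.
\end{proof}

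\begin{proposition}\label{prop:weyl}
Let $X\in P_K\rr{M}P_K$. For almost every $\omega$ and every $\lambda>-1$,
\[
\lim_{k\to\infty}k\mu_k(Q_\lambda^{-1}X_\omega)\;=\;\lim_{k\to\infty}k\mu_k\big(Q_\lambda^{-1/2}X_\omega Q_\lambda^{-1/2}\big)\;=\;\tau(|X|)\;.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:comm} it suffices to show that $\Delta^\pm(DX_\omega)=\tau(|X|)$. The operators $DX_\omega$ and $D|X^*_\omega|$ have the same singular values, and $\tau(|X^*|)=\tau(|X|)$. So we may assume $X\geqslant0$.

Suppose first that $X=\sum_ix_ip_i$ is a finite sum, with $x_i>0$ and mutually orthogonal projections $p_i\leqslant P_K$. Since $Dp_{i,\omega}-p_{i,\omega}Dp_{i,\omega}=[D,p_{i,\omega}]p_{i,\omega}\approx0$, we have $DX_\omega\approx\sum_ix_i\,p_{i,\omega}Dp_{i,\omega}$. This sum is orthogonal, so the counting functions add up. Lemma \ref{lem:proj} gives $\Delta^\pm(DX_\omega)=\sum_ix_i\tau(p_i)=\tau(X)$.

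A general $X\geqslant0$ is the norm limit of a sequence of such sums $X'$. Both $\Delta^+(D(X-X')_\omega)$ and $|\tau(X-X')|$ are at most $K\|X-X'\|$, and \eqref{eq:stab} concludes the proof.
\end{proof}

For $S\in\rr{M}$ we set $S_K:=P_KSP_K$. Then
\begin{equation}\label{eq:lsc}
\lim_{K\to\infty}\tau(|S_K|)\;=\;\tau(|S|)\;.
\end{equation}
Indeed $\tau(|S_K|)\leqslant\tau(|S|)$. Conversely, let $S=U|S|$ be the polar decomposition. The functional $\tau(P_LU^*\,\cdot\,)$ is normal, so
\[
\tau(P_L|S|)\;=\;\lim_K|\tau(P_LU^*S_K)|\;\leqslant\;\liminf_K\tau(|S_K|)\;,
\]
and it remains to let $L\to\infty$.

Compression by $P_K$ does not increase singular values, and $P_K$ commutes with $Q$. Proposition \ref{prop:weyl} and \eqref{eq:lsc} therefore imply that, for every $S\in\rr{M}$, almost surely
\begin{equation}\label{eq:lower}
\Delta^-(Q_\lambda^{-1}S_\omega)\;\geqslant\;\tau(|S|)\;,\qquad\Delta^-\big(Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}\big)\;\geqslant\;\tau(|S|)\;.
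\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By \eqref{eq:lower}, the lower limit in \eqref{eq:sym} is at least $\tau(|S|)$. For the upper limit we may assume $S\in\rr{I}$.

Let first $S\geqslant0$. The operator $Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}$ has the same singular values as $S_\omega^{1/2}Q_\lambda^{-1}S_\omega^{1/2}$. Split $Q_\lambda^{-1}$ into its parts on $Q\leqslant N$ and on $Q>N$. Estimating the first contribution by its trace and the second by its norm, we get
\[
\sum_{k<N}\mu_k\big(Q_\lambda^{-1/2}S_\omega Q_\lambda^{-1/2}\big)\;\leqslant\;\sum_{n+m<N}\frac{\langle\psi_{n,m},S_\omega\psi_{n,m}\rangle}{n+m+1+\lambda}+\frac{N\|S\|}{N+1+\lambda}\;.
\]
By Corollary \ref{cor:shell}, the upper limit is at most $\tau(S)$.

For general $S=U|S|$, write the operator in \eqref{eq:sym} as $A^*B$, with $A:=|S_\omega|^{1/2}U_\omega^*Q_\lambda^{-1/2}$ and $B:=|S_\omega|^{1/2}Q_\lambda^{-1/2}$. Horn's inequality $\sum_{k<N}\mu_k(A^*B)\leqslant\sum_{k<N}\mu_k(A)\mu_k(B)$ gives
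\[
\gamma_N(A^*B)^2\;\leqslant\;\gamma_N(A^*A)\,\gamma_N(B^*B)\;.
\]
The positive case, applied to $|S^*|$ and to $|S|$, shows that both factors tend to $\tau(|S|)$. This proves \eqref{eq:sym}.

For positive $S\in\rr{I}$, measurability and the value of the Dixmier trace follow from \eqref{eq:sym}. They extend to $\rr{I}$ by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (i)]
If $Q_\lambda^{-1}S_\omega\in\Dix$ at a point where \eqref{eq:lower} holds, then $S\in\rr{I}$. We now use a Lidskii-type theorem \cite[Theorem 8]{SZ}: on an ideal of compact operators which is closed under logarithmic submajorization, the value of any trace at $T$ depends only on the non-zero eigenvalues of $T$ and their algebraic multiplicities. It applies to $\Dix$, because logarithmic submajorization implies the corresponding inequalities between partial sums.

The operators $Q_\lambda^{-1/2}(Q_\lambda^{-1/2}S_\omega)$ and $(Q_\lambda^{-1/2}S_\omega)Q_\lambda^{-1/2}$ have the same non-zero eigenvalues, with the same algebraic multiplicities. The first is in $\Dix$ by assumption. By Theorem \ref{thm:sym} so is the second, and every Dixmier trace takes the value $\tau(S)$ on it.
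\end{proof}

\section{The relevant subspace and the density of states}\label{sec:sub}

To pass from finitely many Landau levels to the space $\rr{B}$ we need the following estimate.

\begin{proposition}\label{prop:cwikel}
There is an absolute constant $C$ such that $\E\big[\|DS_\omega\|_{1,\infty}\big]\leqslant C\|S\|_{\rr{B}}$ for every $S\in\rr{B}$.
\end{proposition}
\begin{proof}
Put $x_{n,m}:=\|S_\omega^*\psi_{n,m}\|^2$ and
\[
\beta_n\;:=\;\sup_{M\geqslant1}\Big(\frac1M\sum_{m<M}x_{n,m}\Big)^{1/2}\;,\qquad\beta\;:=\;\sum_n\beta_n\;.
\]
Inequality \eqref{eq:max} for $X=\Pi_nSS^*\Pi_n$ gives $\E[\beta]\leqslant C\|S\|_{\rr{B}}$. If $\beta=0$ then $S_\omega=0$, so fix $\omega$ with $0<\beta<\infty$. For $N\geqslant0$, summation by parts gives
\begin{equation}\label{eq:tail}
\sum_{m\geqslant N}\frac{x_{n,m}}{(m+1)^2}\;\leqslant\;\beta_n^2\sum_{M>N}M\Big(\frac1{M^2}-\frac1{(M+1)^2}\Big)\;\leqslant\;\frac{2\beta_n^2}{N+1}\;.
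\end{equation}
The case $N=0$ shows that $\mu_0(DS_\omega)\leqslant\|DS_\omega\|_{\HS}\leqslant\sqrt2\beta$.

Given $k\geqslant1$, let $N_n:=\lfloor k\beta_n/\beta\rfloor$. The projection $F:=\sum_nE_{N_n}\Pi_n$ has rank at most $k$, and \eqref{eq:tail} yields
\[
\|({\bf 1}-F)DS_\omega\|_{\HS}^2\;\leqslant\;\sum_n\frac{2\beta_n^2}{N_n+1}\;\leqslant\;\frac{2\beta^2}k\;.
\]
By \eqref{eq:rank} one gets $\mu_{2k-1}(DS_\omega)\leqslant\sqrt2\beta/k$. Hence $\|DS_\omega\|_{1,\infty}\leqslant3\sqrt2\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
The numbers $\|\Pi_n(S-S_K)\|_2$ are bounded by $\|\Pi_nS\|_2$. For $K>n$ they equal $\|\Pi_nS({\bf 1}-P_K)\|_2$, which tends to $0$ as $K\to\infty$ by normality. Thus $\|S-S_K\|_{\rr{B}}\to0$. By Proposition \ref{prop:cwikel}, along a subsequence $\|D(S-S_K)_\omega\|_{1,\infty}\to0$ almost surely, and the same follows with any $Q_\lambda^{-1}$ in place of $D$.

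Proposition \ref{prop:weyl}, together with \eqref{eq:lsc} and \eqref{eq:stab}, now gives $\Delta^\pm(Q_\lambda^{-1}S_\omega)=\tau(|S|)<\infty$. The statement on the Dixmier trace follows from Theorem \ref{thm:one} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (ii)]
Here $S=s\otimes{\bf 1}$, and $\tau(|S|)=\Tr|s|$ by Lemma \ref{lem:tau}. The singular values of $DS$ are the numbers $\mu_j(s)/(m+1)$ with $j,m\in\N_0$. At most $t^{-1}\Tr|s|$ of them exceed a given $t>0$, so $\|DS\|_{1,\infty}\leqslant\tau(|S|)$. Since $s$ is trace class, $\tau(|S-S_K|)\to0$. We conclude as in the preceding proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dos}]
Bounded Borel functions of $H$ satisfy \eqref{eq:cov}, so they belong to $\rr{M}$. For $j\in\Z$ put $p_j:=\chi_{[j,j+1)}(H)$ and $B_j:=(H_{\rm L}-j+\ii)p_j$. Then $B_j\in\rr{M}$ and $\|B_j\|\leqslant c:=2+\|v\|_\infty$. The numbers $\delta_n:=|n+\frac12-j+\ii|^{-1}$ satisfy $\sum_n\delta_n^2\leqslant C_0^2$, with $C_0$ independent of $j$, and
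\[
\|\Pi_np_j\|_2\;=\;\delta_n\|\Pi_nB_j\|_2\;\leqslant\;c\,\delta_n\;.
\]
It follows that $\|p_j\|_2\leqslant cC_0$ and $\|B_j\|_2=\|B_jp_j\|_2\leqslant c^2C_0$. The Cauchy--Schwarz inequality then gives $\|p_j\|_{\rr{B}}\leqslant C_0\|B_j\|_2\leqslant c^2C_0^2$. Since $H$ is bounded from below,
\[
\|f(H)\|_{\rr{B}}\;\leqslant\;\sum_j\|p_j\|_{\rr{B}}\sup_{[j,j+1)}|f|\;<\;\infty\;.
\]
The first claim follows from Theorem \ref{thm:sharp} (i), applied to $f(H)$ and $\overline f(H)$.

Almost surely, \eqref{eq:idos} holds on the countable set formed by the rationals and the discontinuity points of $N_H$. The singular values in \eqref{eq:idos} are non-decreasing in $\epsilon$, so the formula extends to all continuity points of $N_H$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The ideal memberships in question do not depend on $\lambda$, so in this section we take $\lambda=0$. Let $\T$ be the unit circle. For $\omega_0\in\Omega$ consider the group
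\[
\Gamma(\omega_0)\;:=\;\{a\in\R^2\;|\;x\wedge a\in2\pi\ell^2\Z\ \text{ whenever }\ \rr{t}_x(\omega_0)=\omega_0\}\;.
\]
Up to a rotation and a dilation, this is the annihilator of the stabilizer of $\omega_0$. It is unbounded if $\omega_0$ is not a fixed point, and it contains two independent vectors if the stabilizer is discrete. If $\Omega$ is not a point, then some $\omega_0$ is not fixed. Otherwise two disjoint non-empty open sets would be invariant and of positive measure, contradicting ergodicity.

\begin{lemma}\label{lem:imit}
Let $a\in\Gamma(\omega_0)$, and let $P$ be a finite sum of distinct Landau projections. There are contractions $W_k\in P\rr{A}P$ with the following property. For almost every $\omega$, each subsequence of $(W_{k,\omega})_k$ has a further subsequence which converges $*$-strongly to $zV(a)P$ for some $z\in\T$.
\end{lemma}
\begin{proof}
Define $\xi$ by $\xi\cdot x=x\wedge a/\ell^2$, and take $u_k\in C(\Omega)$ from Lemma \ref{lem:eig}. The unitary $U(a):=\ee^{-\ii\xi\cdot x}V(a)$ commutes with all $V(a')$. Hence $U(a)P=s\otimes{\bf 1}$ with $s$ of finite rank, and so $U(a)P\in\rr{A}$. Put $W_k:=PM_{u_k}U(a)P\in P\rr{A}P$.

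Fix $\omega$ as in Lemma \ref{lem:eig}. Every subsequence has a further subsequence along which $u_k(\omega)\to z\in\T$. Along it, $M_{u_k,\omega}\to z\,\ee^{\ii\xi\cdot x}$ $*$-strongly, by dominated convergence.
\end{proof}

The next lemma produces an operator of trace at most $\varepsilon$ which has size at least $\sqrt\varepsilon/2$ on an arbitrarily large part of a Landau level.

\begin{lemma}\label{lem:diffuse}
Let $\Omega$ not be a point, and let $n\in\N_0$, $M\in\N$ and $\varepsilon,\eta\in(0,1]$. Put $F:=E_M\Pi_n$. There is $Y\in\Pi_n\rr{A}\Pi_n$ such that
\[
0\leqslant Y\leqslant{\bf 1}\;,\qquad\tau(Y)\leqslant\varepsilon\;,\qquad\PP\big(FY_\omega^2F\geqslant\tfrac\varepsilon4F\big)\geqslant1-\eta\;.
\]
\end{lemma}
\begin{proof}
For $h\in C([-1,1])$ put $\langle h\rangle:=\frac1{2\pi}\int_0^{2\pi}\dd t\,h(\cos t)$, and write $\re T:=\frac12(T+T^*)$. If $h$ is a polynomial, then $h(\re(zV(a)))$ is a finite sum $\sum_jc_jz^jV(ja)$ with $c_0=\langle h\rangle$. By \eqref{eq:far} and the Weierstrass theorem, for every continuous $h$,
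\[
\lim_{|a|\to\infty}\;\sup_{z\in\T}\big\|F\,h(\re(zV(a)))\,F-\langle h\rangle F\big\|\;=\;0\;.
\]
Choose a continuous $f$ with $0\leqslant f\leqslant1$, $f(0)=0$ and $\varepsilon/3<\langle f^2\rangle\leqslant\langle f\rangle<\varepsilon/2$. Then fix $a\in\Gamma(\omega_0)$, with $\omega_0$ not a fixed point, so large that for all $z\in\T$
\[
F\,f(\re(zV(a)))\,F\;\leqslant\;\tfrac\varepsilon2F\;,\qquad F\,f^2(\re(zV(a)))\,F\;\geqslant\;\tfrac\varepsilon3F\;.
\]
Take $W_k$ from Lemma \ref{lem:imit} with $P=\Pi_n$, and set $Y_k:=f(\re W_k)\in\Pi_n\rr{A}\Pi_n$. Along the convergent subsequences of that lemma, $Y_{k,\omega}\to f(\re(zV(a)))\Pi_n$ strongly. Since $F$ has finite rank, for almost every $\omega$ we get
\[
FY_{k,\omega}^2F\geqslant\tfrac\varepsilon4F\quad\text{for all large }k\;,\qquad\limsup_k\,\langle\psi_{n,0},Y_{k,\omega}\psi_{n,0}\rangle\leqslant\tfrac\varepsilon2\;.
\]
Lemma \ref{lem:tau} and Fatou's lemma give $\limsup_k\tau(Y_k)\leqslant\varepsilon/2$. Thus $Y:=Y_k$ works for large $k$.
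\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii) and Theorem \ref{thm:one} (iii)]
It suffices to prove the first statement. We may assume $r_n\leqslant1$. By the Abel--Dini theorem, the numbers $\rho_n:=r_n/(1+r_0+\dots+r_n)\leqslant r_n$ satisfy $\sum_n\rho_n=\infty$ and $\sum_n\rho_n^2<\infty$. Divide $\N_0$ into consecutive finite intervals $I_1,I_2,\dots$ with $\sum_{n\in I_k}\rho_n\geqslant k^2$, and put $\nu_k:=2+\max I_k$.

For $n\in I_k$ take $Y_n$ from Lemma \ref{lem:diffuse} with $\varepsilon=\rho_n^2$, $M=\nu_k^2$ and $\eta=2^{-n}$. If $\rho_n=0$, take $Y_n:=0$. Define
\[
S\;:=\;\sum_{k\geqslant1}\frac1k\sum_{n\in I_k}Y_n\;.
\]
The terms have orthogonal supports, so the series converges in norm to a positive element of $\rr{A}$ which commutes with all $\Pi_n$. Moreover $\tau(S)\leqslant\sum_n\rho_n^2<\infty$ and $\|\Pi_nS\|_2^2\leqslant\tau(Y_n)\leqslant r_n^2$.

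The projection $F_k:=E_{\nu_k^2}\sum_{n\in I_k}\Pi_n$ has rank at most $\nu_k^3$. By the Borel--Cantelli lemma, for almost every $\omega$ and all large $k$,
\[
F_kQ^{-1}S_\omega^2Q^{-1}F_k\;\geqslant\;\frac1{4k^2}\sum_{n\in I_k}\rho_n^2\,Q^{-2}E_{\nu_k^2}\Pi_n\;.
\]
Taking square roots and traces, we obtain
\[
\sum_{j<\nu_k^3}\mu_j(Q^{-1}S_\omega)\;\geqslant\;\sum_j\mu_j(F_kQ^{-1}S_\omega)\;\geqslant\;\frac1{2k}\sum_{n\in I_k}\sum_{m<\nu_k^2}\frac{\rho_n}{n+m+1}\;\geqslant\;\frac k2\log\nu_k\;.
\]
Hence $\gamma_{\nu_k^3}(Q^{-1}S_\omega)\geqslant k/6$ for all large $k$, and $Q^{-1}S_\omega\notin\Dix$.
\end{proof}

For Theorem \ref{thm:weak} we use two almost commuting translations. The logarithm below is of the same nature as the one which prevents a Cwikel--Lieb--Rozenblum bound in dimension two.

\begin{lemma}\label{lem:log}
Assume that $\omega_0$ has a discrete stabilizer. There is $c>0$ such that, for every integer $J\geqslant2$ and every $\eta>0$, some $Y\in\rr{A}$ satisfies
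\[
0\leqslant Y\leqslant{\bf 1}\;,\qquad\tau(Y)\leqslant3\;,\qquad\PP\big(\|Q^{-1/2}Y_\omega Q^{-1/2}\|_{1,\infty}\geqslant c\log J\big)\geqslant1-\eta\;.
\]
\end{lemma}
\begin{proof}
Fix independent $h_1,h_2\in\Gamma(\omega_0)$, and $\kappa>0$ such that $|\alpha(q_1h_1+q_2h_2)|\geqslant5\kappa$ for all $q\in\Z^2\setminus\{0\}$. The constants $c,C$ below depend only on these data. For $j\in\N$, $z\in\T^2$ and $q\in\Z^2$ put
\[
V_z^q:=\big(z_1V(jh_1)\big)^{q_1}\big(z_2V(jh_2)\big)^{q_2}\;,\quad\alpha_q:=j\,\alpha(q_1h_1+q_2h_2)\;,\quad N:=\lfloor\kappa^2j^2\rfloor\;.
\]
The operators $V(jh_1)$ and $V(jh_2)$ commute up to the phase $\exp(\ii j^2\,h_2\wedge h_1/\ell^2)$. We let $j\to\infty$ along a sequence on which this phase tends to $1$. Such a sequence exists by Weyl's equidistribution theorem if $h_2\wedge h_1/(2\pi\ell^2)$ is irrational, and trivially otherwise. For fixed $q,q'$ we then have, uniformly in $z$,
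\begin{equation}\label{eq:almost}
\big\|(V_z^{q'})^*V_z^q-V_z^{q-q'}\big\|\;\longrightarrow\;0\;.
\end{equation}
For $q\neq0$ and large $j$ one has $5\sqrt N\leqslant|\alpha_q|\leqslant C\sqrt N|q|$, so $\|E_NV_z^qE_N\|\leqslant\ee^{-5N/2}$ by \eqref{eq:far}. Hence, for large $j$, all $\psi$ in the range of $E_N$, and all coefficients $c_q$ supported in $(-J,J)^2$,
\begin{equation}\label{eq:riesz}
\tfrac12\|\psi\|^2\sum_q|c_q|^2\;\leqslant\;\Big\|\sum_qc_qV_z^q\psi\Big\|^2\;\leqslant\;2\|\psi\|^2\sum_q|c_q|^2\;.
\end{equation}

Let $K:=J^2$, $\Lambda:=\{0,\dots,J-1\}^2$ and $A_z:=K^{-1}\sum_{q\in\Lambda}V_z^qP_K$. By \eqref{eq:riesz},
\begin{equation}\label{eq:trA}
\sum_{n<K}\|A_z^*\psi_{n,0}\|^2\;\leqslant\;2\;.
\end{equation}
Put $w_q:=(1+|q|^2)^{-1}$ and $\sigma:=\sum_{q\in\Lambda}w_q\geqslant c\log J$. To a unit vector $\psi$ in the range of $E_NP_K$ we associate $\varphi:=\sum_{q\in\Lambda}w_qV_z^q\psi$. We may assume $N\geqslant K$. From $bV_z^q=V_z^q(b+\alpha_q)$, $\|b\psi\|\leqslant\sqrt N$ and \eqref{eq:riesz} we get
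\[
\|Q^{1/2}\varphi\|^2\;\leqslant\;K\|\varphi\|^2+\|b\varphi\|^2\;\leqslant\;CN\sum_{q\in\Lambda}w_q^2(1+|q|^2)\;=\;CN\sigma\;.
\]
By \eqref{eq:almost}, $A_z^*\varphi=\sum_dc_dV_z^d\psi+o(1)$ uniformly in $z$ and $\psi$, where $c_d:=K^{-1}\sum_{q,q'\in\Lambda,\,q-q'=d}w_q$. There are fewer than $4K$ non-zero coefficients $c_d$, and their sum is $\sigma$. Thus $\sum_dc_d^2\geqslant\sigma^2/(4K)$, and for large $j$
\[
\|A_z^*\varphi\|^2\;\geqslant\;\frac{\sigma^2}{9K}\;\geqslant\;\frac{c\log J}{KN}\,\|Q^{1/2}\varphi\|^2\;.
\]
By \eqref{eq:riesz} the linear map $\psi\mapsto\varphi$ is injective on a space of dimension $KN$. The min-max principle gives
\begin{equation}\label{eq:bump}
KN\,\mu_{KN-1}\big(Q^{-1/2}A_zA_z^*Q^{-1/2}\big)\;\geqslant\;c\log J\qquad\text{for all }z\in\T^2\;.
\end{equation}

Fix such a $j$. Let $W_{1,k}$ and $W_{2,k}$ be given by Lemma \ref{lem:imit} for $jh_1$ and $jh_2$, with $P=P_K$. Put $A_k:=K^{-1}\sum_{q\in\Lambda}W_{1,k}^{q_1}W_{2,k}^{q_2}P_K$ and $Y_k:=A_kA_k^*\in\rr{A}$, so that $0\leqslant Y_k\leqslant P_K$. For almost every $\omega$, each subsequence of $Y_{k,\omega}$ has a further subsequence converging strongly to some $A_zA_z^*$. After multiplication on both sides by the compact operator $Q^{-1/2}$, the convergence holds in norm. Therefore \eqref{eq:bump} gives
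\[
\liminf_k\|Q^{-1/2}Y_{k,\omega}Q^{-1/2}\|_{1,\infty}\;\geqslant\;c\log J\qquad\text{almost surely}\;.
\]
In the same way \eqref{eq:trA}, Lemma \ref{lem:tau} and Fatou's lemma give $\limsup_k\tau(Y_k)\leqslant2$. Take $Y:=Y_k$ with $k$ large, and halve $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For $k\geqslant1$ take $Y^{(k)}$ from Lemma \ref{lem:log} with $\log J\geqslant k^3$ and $\eta=2^{-k}$. Then $S:=\sum_kk^{-2}Y^{(k)}$ is a positive element of $\rr{A}\cap\rr{I}$, and $S\geqslant k^{-2}Y^{(k)}$. By the Borel--Cantelli lemma, almost surely $\|Q^{-1/2}S_\omega Q^{-1/2}\|_{1,\infty}\geqslant ck$ for all large $k$.
\end{proof}

\appendix
\section{Technical results}

\subsection{Singular values}\label{app:sv}
The facts recalled here are classical \cite[Chapter 11]{BS}. For a compact operator $T$, let $\cN(s;T)$ be the number of its singular values larger than $s$, and put
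\[
\Delta^+(T)\;:=\;\limsup_{k\to\infty}k\mu_k(T)\;=\;\limsup_{s\to0^+}s\,\cN(s;T)\;.
\]
Define $\Delta^-(T)$ in the same way with lower limits. Optimizing over $\theta\in(0,1)$ in the inequality $\cN(s;T+T')\leqslant\cN(\theta s;T)+\cN((1-\theta)s;T')$, one gets
\begin{equation}\label{eq:stab}
\Delta^\pm(T+T')^{1/2}\;\leqslant\;\Delta^\pm(T)^{1/2}+\Delta^+(T')^{1/2}\;.
\end{equation}
If $T'$ has rank at most $r$, then
\begin{equation}\label{eq:rank}
\mu_{r+k}(T)\;\leqslant\;\mu_k(T-T')\;\leqslant\;(k+1)^{-1/2}\,\|T-T'\|_{\HS}\;.
\end{equation}

\subsection{Localization of the Laguerre functions}

\begin{lemma}\label{lem:disc}
Let $\chi_N$ be the multiplication by the characteristic function of the disc $|x|^2<2\ell^2N$. For every $n$ one has $\|(E_N-\chi_N)\Pi_n\|_{\HS}^2=o(N)$.
\end{lemma}
\begin{proof}
Since $\|E_N\Pi_n\|_{\HS}^2=\|\chi_N\Pi_n\|_{\HS}^2=N$, expanding the square gives
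\[
\|(E_N-\chi_N)\Pi_n\|_{\HS}^2\;=\;2\sum_{m<N}\|({\bf 1}-\chi_N)\psi_{n,m}\|^2\;.
\]
By the three-term recurrence of the Laguerre polynomials, in the state $\psi_{n,m}$ the variable $|x|^2/(2\ell^2)$ has mean $n+m+1$ and variance $2nm+n+m+1$. Fix $\delta\in(0,1)$. By Chebyshev's inequality, the terms with $m\leqslant(1-\delta)N$ are uniformly $O(1/N)$. The sum is therefore at most $\delta N+O(1)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Approximate eigenfunctions of the hull}
For free actions, statements of the following type are usually deduced from the Rokhlin lemma. We give a direct proof which needs no freeness.

\begin{lemma}\label{lem:eig}
Let $\omega_0\in\Omega$ and $\xi\in\R^2$ be such that $\ee^{\ii\xi\cdot x}=1$ whenever $\rr{t}_x(\omega_0)=\omega_0$. There are $u_k\in C(\Omega)$ with $\|u_k\|_\infty\leqslant1$ such that, for almost every $\omega$,
\[
|u_k(\omega)|\to1\;,\qquad u_k(\rr{t}_x(\omega))-\ee^{\ii\xi\cdot x}u_k(\omega)\to0\quad\text{for almost every }x\in\R^2\;.
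\]
\end{lemma}
\begin{proof}
Fix $L\geqslant1$. There is an open neighbourhood $O$ of $\omega_0$ such that $|\ee^{\ii\xi\cdot x}-1|\leqslant1/L$ whenever $|x|\leqslant L$ and $\rr{t}_x(O)\cap O\neq\emptyset$. Otherwise, compactness of the disc $|x|\leqslant L$ and joint continuity would produce an $x$ in the stabilizer of $\omega_0$ with $\ee^{\ii\xi\cdot x}\neq1$.

The points whose orbit meets $O$ form a non-empty open invariant set, which has full measure. For $\omega$ in this set and $x\in\R^2$, let $\nu_{\omega,x}$ be the probability measure on $\R^2$ with density proportional to
\[
y\;\longmapsto\;\chi_O(\rr{t}_y(\omega))\,\ee^{-|y-x|^2/2}\;.
\]
It is the translate by $x$ of $\nu_{\rr{t}_x(\omega),0}$. Let $m_i(\omega)$ and $\sigma_i(\omega)$ be the mean and the variance of $y_i$ under $\nu_{\omega,0}$, and put $u(\omega):=\int\ee^{-\ii\xi\cdot y}\dd\nu_{\omega,0}$. Then
\[
\int y_i\dd\nu_{\omega,x}\;=\;x_i+m_i(\rr{t}_x(\omega))\;,\qquad\int\ee^{-\ii\xi\cdot y}\dd\nu_{\omega,x}\;=\;\ee^{-\ii\xi\cdot x}u(\rr{t}_x(\omega))\;.
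\]
For any function $G$ of polynomial growth, differentiation under the integral gives
\begin{equation}\label{eq:covar}
\partial_{x_i}\int G\dd\nu_{\omega,x}\;=\;{\rm Cov}_{\nu_{\omega,x}}(G,y_i)\;.
\end{equation}

We first bound the variances. Let $\mathbf{e}_1,\mathbf{e}_2$ be the standard basis of $\R^2$. With $G=y_i$, equation \eqref{eq:covar} yields
\[
1+m_i(\rr{t}_{\mathbf{e}_i}(\omega))-m_i(\omega)\;=\;\int_0^1\dd s\;\sigma_i(\rr{t}_{s\mathbf{e}_i}(\omega))\;\geqslant\;0\;.
\]
If $m_i$ is truncated at $\pm M$, the left-hand side remains non-negative, and it has expectation $1$ by the invariance of $\PP$. Letting $M\to\infty$, Fatou's lemma gives $\E[\sigma_i]\leqslant1$.

Next, if $\rr{t}_y(\omega)$ and $\rr{t}_{y'}(\omega)$ both lie in $O$, then
\[
|\ee^{-\ii\xi\cdot y}-\ee^{-\ii\xi\cdot y'}|^2\;\leqslant\;\frac{1+4|y-y'|^2}{L^2}\;.
\]
Integrating in $y$ and $y'$ against $\nu_{\omega,0}$ we find $2(1-|u|^2)\leqslant L^{-2}(1+8\sigma_1+8\sigma_2)$. Hence
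\[
\E\big[1-|u|^2\big]\;\leqslant\;9L^{-2}\;.
\]
For $G=\ee^{-\ii\xi\cdot y}$, the right-hand side of \eqref{eq:covar} is bounded in modulus by the value of $\big((1-|u|^2)\sigma_i\big)^{1/2}$ at $\rr{t}_x(\omega)$. Integrating along the segment from $0$ to $x$ and using the Cauchy--Schwarz inequality, we obtain
\[
\E\big[|u\circ\rr{t}_x-\ee^{\ii\xi\cdot x}u|\big]\;\leqslant\;3L^{-1}(|x_1|+|x_2|)\;.
\]

Finally take $L=2^k$, and choose $u_k\in C(\Omega)$ with $\|u_k\|_\infty\leqslant1$ and $\E[|u_k-u|]\leqslant2^{-k}$. Then $\sum_k\E[1-|u_k|]<\infty$, and $\sum_k\E[|u_k\circ\rr{t}_x-\ee^{\ii\xi\cdot x}u_k|]<\infty$ for every $x$. The claim follows from Fubini's theorem.
\end{proof}

\begin{thebibliography}{AMSZ}

\bibitem[AMSZ]{AMSZ} Azamov, N.; McDonald, E.; Sukochev, F.; Zanin, D.: \emph{A Dixmier trace formula for the density of states}. Commun. Math. Phys. {\bf 377}, 2597--2628 (2020).

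\bibitem[BD1]{BD1} Belmonte, F.; De Nittis, G.: \emph{Dixmier trace and the DOS of magnetic operators}. arXiv:2111.03410.

\bibitem[BD2]{BD2} Belmonte, F.; De Nittis, G.: \emph{Dixmier trace and the IDOS of perturbed magnetic operators}. Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3771. Numbering refers to arXiv:2312.08294.

\bibitem[BES]{BES} Bellissard, J.; van Elst, A.; Schulz-Baldes, H.: \emph{The noncommutative geometry of the quantum Hall effect}. J. Math. Phys. {\bf 35}, 5373--5451 (1994).

\bibitem[BS]{BS} Birman, M. Sh.; Solomyak, M. Z.: \emph{Spectral Theory of Self-Adjoint Operators in Hilbert Space}. Reidel, 1987.

\bibitem[CG]{CG} Cahill, K. E.; Glauber, R. J.: \emph{Ordered expansions in boson amplitude operators}. Phys. Rev. {\bf 177}, 1857--1881 (1969).

\bibitem[CGRS]{CGRS} Carey, A.; Gayral, V.; Rennie, A.; Sukochev, F.: \emph{Integration on locally compact noncommutative spaces}. J. Funct. Anal. {\bf 263}, 383--414 (2012).

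\bibitem[DS]{DS} De Nittis, G.; Sandoval, M.: \emph{The noncommutative geometry of the Landau Hamiltonian: metric aspects}. SIGMA {\bf 16}, 146 (2020).

\bibitem[Gl]{Gl} Glauber, R. J.: \emph{Coherent and incoherent states of the radiation field}. Phys. Rev. {\bf 131}, 2766--2788 (1963).

\bibitem[Ha]{Ha} Hardy, G. H.: \emph{Divergent Series}. Clarendon Press, 1949.

\bibitem[HM]{HM} Hekkelman, E.-M.; McDonald, E.: \emph{A general Dixmier trace formula for the density of states on open manifolds}. arXiv:2304.13272.

\bibitem[KLPS]{KLPS} Kalton, N.; Lord, S.; Potapov, D.; Sukochev, F.: \emph{Traces of compact operators and the noncommutative residue}. Adv. Math. {\bf 235}, 1--55 (2013).

\bibitem[La]{La} Landau, H. J.: \emph{Necessary density conditions for sampling and interpolation of certain entire functions}. Acta Math. {\bf 117}, 37--52 (1967).

\bibitem[LPS]{LPS} Lord, S.; Potapov, D.; Sukochev, F.: \emph{Measures from Dixmier traces and zeta functions}. J. Funct. Anal. {\bf 259}, 1915--1949 (2010).

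\bibitem[Si]{Si} Simon, B.: \emph{Trace Ideals and Their Applications}, 2nd ed. AMS, 2005.

\bibitem[SZ]{SZ} Sukochev, F.; Zanin, D.: \emph{Which traces are spectral?} Adv. Math. {\bf 252}, 406--428 (2014).

\bibitem[Wi]{Wi} Wiener, N.: \emph{The ergodic theorem}. Duke Math. J. {\bf 5}, 1--18 (1939).

\end{thebibliography}

\end{document}
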